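\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\title{A Fourier transform and the hard Lefschetz theorem\\ for curvature measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Rn}{{\mathbb R}^n}
\newcommand{\Sn}{{\mathbb S}^{n-1}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\sS}{{\sf S}}
\newcommand{\D}{{\rm d}}
\DeclareMathOperator{\Nor}{Nor}
\DeclareMathOperator{\Curv}{Curv}
\DeclareMathOperator{\Val}{Val}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\begin{document}

\maketitle

\begin{abstract}
The smooth, translation invariant valuations on convex bodies in $\Rn$ form an algebra, which has a Fourier transform and satisfies a mixed hard Lefschetz theorem. Their local versions, the smooth, translation invariant curvature measures, form a module over this algebra. We construct a Fourier transform for curvature measures which turns the module multiplication into a pointwise product, and we use it to determine the structure of the module. The main result is a mixed hard Lefschetz theorem for curvature measures. Let a curvature measure of degree $k$ be averaged over the sections of a convex body with $r\ge1$ independent hyperplanes, having arbitrary smooth positive directional densities. The resulting operator is injective if and only if $2k+r\le n-2$, and it is surjective if and only if $2k+r\ge n$. In the remaining case, which has no counterpart for valuations, its kernel is isomorphic to its cokernel. Applications to local tensor valuations are given.

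\medskip

{\em Key words and phrases:} Valuation; curvature measure; local tensor valuation; Crofton formula; Alesker product; Fourier transform; hard Lefschetz theorem

\medskip

{\em Mathematics subject classification:} 52A20, 52B45, 53C65
\end{abstract}

\section{Introduction}\label{sec1}

This paper answers two questions on local Crofton formulas: when is a curvature measure determined by its mean values over plane sections, and when is every curvature measure such a mean value? For valuations, the corresponding questions are settled by the hard Lefschetz theorem, with which we begin.

A function $\varphi$ on the convex bodies in $\Rn$ is a {\em valuation} if
$$\varphi(K\cup M)+\varphi(K\cap M)=\varphi(K)+\varphi(M)$$
whenever $K\cup M$ is convex. By the Crofton formula, averaging the $k$th intrinsic volume over all hyperplane sections of $K$ gives a multiple of the next intrinsic volume. Alesker \cite{Ale04a} introduced a product on the space $\Val=\Val_0\oplus\dots\oplus\Val_n$ of smooth, translation invariant valuations, for which this averaging is the multiplication by an element of $\Val_1$. He proved in \cite{Ale04b}, \cite{Ale11} that its $(n-2k)$th power maps $\Val_k$ bijectively onto $\Val_{n-k}$. The proof in \cite{Ale11} combines a theorem of Bernig and Br\"ocker \cite{BB07} with a Fourier transform, which takes the product to the convolution of Bernig and Fu \cite{BF06}. For hyperplanes which are not isotropically distributed, one needs the mixed hard Lefschetz theorem. This was established by Bernig, Kotrbat\'y and Wannerer \cite{BKW}.

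Every smooth valuation is the total mass of a smooth curvature measure, but much is lost in passing to the total mass. A good example is found among the local tensor valuations classified by Hug and Schneider \cite{HS14}, \cite{HS17}. In $\R^3$ there are tensor-valued measures, discovered by Saienko \cite{Sai16}, which are covariant under proper rotations and change sign under reflections, and all of them have total mass zero \cite[Prop.~2]{HS17}. Results on valuations say nothing about the integral geometry of such measures.

Bernig, Fu and Solanes \cite{BFS14} showed that the space $\Curv=\Curv_0\oplus\dots\oplus\Curv_n$ of smooth, translation invariant curvature measures is a module over $\Val$, and they computed the unitarily invariant part of this module. Solanes and Wannerer \cite{SW21} studied a product on its dual. Hug and Weis \cite{HW} obtained explicit Crofton formulas for the local Minkowski tensors and isotropic planes. The curvature measures of total mass zero are also central to the recent work of Schuhmacher and Wannerer \cite{SW26} on the action of the general linear group. However, neither a description of the whole module nor a mixed Lefschetz theorem for it seems to be available.

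We provide both. Theorem \ref{ThmHL} in Section \ref{sec4} says that a product of $r$ Crofton operators with smooth positive directional densities, acting on $\Curv_k$, is injective precisely for $2k+r\le n-2$ and surjective precisely for $2k+r\ge n$. In contrast to the case of valuations, it is thus never bijective. The proof rests on a Fourier transform for curvature measures (Theorem \ref{ThmF}). This transform identifies the curvature measures of total mass zero with the quotient of an explicit algebra of functions on the sphere by the image of $\Val$ (Theorem \ref{ThmM}). All results concern smooth curvature measures.

Several ideas are taken from earlier work. Faifman and Wannerer \cite{FW} showed that Alesker's transform is the ordinary Fourier transform of a homogeneous differential form attached to the valuation. Their form depends only on the total mass; we transform a different one, which retains the local information. The calculus of double forms is that of superforms, see Berndtsson \cite{Ber}. The reduction of injectivity to a theorem of Timorin in linear algebra follows \cite{BKW}, and the main theorem of \cite{BKW} is used in our proof of surjectivity. Lemmas \ref{LemExact} and \ref{LemTotal} correspond, on the Fourier side, to the exactness of the Rumin complex used in \cite{ABS11} and to the kernel theorem of \cite{BB07}.

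In Section \ref{sec3} we write the Crofton operators as convolutions. The main theorems are stated in Section \ref{sec4} and proved in Sections \ref{sec5}--\ref{sec7}. Section \ref{sec8} returns to the local tensor valuations.

\section{Notation and Preliminaries}\label{sec2}

We assume $n\ge3$. The space $\Rn$ has scalar product $\langle\cdot\,,\cdot\rangle$, norm $\|\cdot\|$, origin $o$ and unit sphere $\Sn$. We write $\Ha^k$ for the $k$-dimensional Hausdorff measure and $\pi_L$ for the orthogonal projection to a subspace $L$. Integrals over subsets of $\Sn$ refer to the Hausdorff measure of the appropriate dimension. For a polytope $P$, the set of $k$-faces is $\F_k(P)$. A face $F$ has direction space $L(F)$ and normal cone $N(P,F)$. For support functions $h(K,\cdot)$, area measures, mixed volumes and bodies of class $C^\infty_+$ we refer to \cite{Sch14}. Functions and measures may be complex-valued.

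For $0\le k\le n-1$, the space $\Curv_k$ consists of the mappings
\begin{equation}\label{2.1}
\Phi(K,\beta)=\int_{\Nor K\cap(\beta\times\Sn)}\psi .
\end{equation}
Here $K$ is a convex body, $\Nor K$ is its oriented normal cycle, $\beta\subset\Rn$ is a Borel set, and $\psi$ is a smooth, translation invariant differential form of bidegree $(k,n-1-k)$ on $\Rn\times\Sn$. The space $\Curv_n$ is spanned by $(K,\beta)\mapsto\Ha^n(K\cap\beta)$. We put $\Phi(\emptyset,\cdot)=0$. Each $\Phi\in\Curv$ is a weakly continuous, measure-valued valuation, and its total variation is bounded on bounded families of bodies (see \cite[Sec.~2]{SW26}). We write $[\Phi](K):=\Phi(K,\Rn)$ and $\Val_k:=\{[\Phi]:\Phi\in\Curv_k\}$. The Gauss curvature measure $\Phi_0\in\Curv_0$ is normalized so that $[\Phi_0]$ is the Euler characteristic $\chi$.

Let $\cG$ be the space of smooth functions $g$ on $\Sn$ with $\int_{\Sn} v\,g(v)\,\D v=o$, and let $\cG_+$ be the subset of even, positive functions. For $g\in\cG$, put
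$$\varphi_g(K):=\int_{\Sn}h(K,-v)g(v)\,\D v .$$
We need the following known facts.

\smallskip

\noindent(A) With the Alesker product, $\Val$ is a commutative graded algebra with unit $\chi$. The space $\Curv$ is a graded module over it, and $[\varphi\cdot\Phi]=\varphi\cdot[\Phi]$. If $M$ is of class $C^\infty_+$ and $\varphi^M(K):=\int_{\Rn}\chi(K\cap(M+x))\,\D x$, then
\begin{equation}\label{2.2}
(\varphi^M\cdot\Phi)(K,\beta)=\int_{\Rn}\Phi(K\cap(M+x),\beta)\,\D x .
\end{equation}
See \cite{Ale04a}, \cite[Sec.~2]{BFS14}, \cite{Fu16}.

\smallskip

\noindent(B) We have $\Val_1=\{\varphi_g:g\in\cG\}$ (see the appendix of \cite{BPSW}), and $\Val_1$ generates the algebra $\Val$. The latter is the image, under Alesker's Fourier transform \cite{Ale11}, of the theorem of Knoerr \cite{Kno} and van Handel that every smooth valuation is a finite linear combination of mixed volumes with bodies of class $C^\infty_+$.

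\smallskip

Let $H_{v,t}=\{x:\langle x,v\rangle=t\}$ and $H^-_{v,t}=\{x:\langle x,v\rangle\le t\}$. For $g\in\cG$ we define the {\em Crofton operator} $C_g$ by
\begin{equation}\label{2.3}
(C_g\Phi)(K,\beta):=\int_{\Sn}\int_\R\left[\Phi(K\cap H^-_{v,t},\beta)-\Phi(K,\beta\cap H^-_{v,t})\right]\D t\,g(v)\,\D v .
\end{equation}
If $g$ is even, we may add the brackets for $(v,t)$ and $(-v,-t)$. The valuation property then gives the familiar form
\begin{equation}\label{2.4}
(C_g\Phi)(K,\beta)=\frac12\int_{\Sn}\int_\R\Phi(K\cap H_{v,t},\beta)\,\D t\,g(v)\,\D v .
\end{equation}

Next we introduce double forms. Let $\Lambda$ be the complex exterior algebra with generators $e_1',\dots,e_n',e_1'',\dots,e_n''$, and let $\Lambda^{p,q}$ be the part of degree $p$ in the $e_j'$ and degree $q$ in the $e_j''$. We give $\Lambda$ the symmetric bilinear form $\langle\cdot\,,\cdot\rangle$ for which the monomials are orthonormal. For $v\in\Rn$, put
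$$v':=\sum_jv_je_j',\qquad v'':=\sum_jv_je_j'',\qquad \sigma(v):=v'\wedge v''.$$
If the subspace $L$ has the orthonormal basis $b_1,\dots,b_k$, then $\sigma(L):=\sigma(b_1)\wedge\dots\wedge\sigma(b_k)$ depends only on $L$. For a subspace $U$, the subalgebra generated by all $v',v''$ with $v\in U$ is denoted by $\Lambda(U)$.

Let $R',R''$ be the derivations of $\Lambda$ with $R'v''=v'$, $R''v'=v''$ and $R'v'=R''v''=0$. They generate an action of $\mathfrak{sl}_2$ on $\Lambda(U)$, in which $\Lambda^{p,q}(U)$ has weight $p-q$. Hence
\begin{equation}\label{2.5}
R'':\Lambda^{k,k-1}(U)\to\Lambda^{k-1,k}(U)\quad\mbox{is bijective},
\end{equation}
and $R'$ and $R''$ have the same kernel in $\Lambda^{k,k}(U)$, namely the space of $\mathfrak{sl}_2$-invariants. We denote it by $\sS^k(U)$ and write $\sS^k=\sS^k(\Rn)$. It is irreducible under ${\rm GL}(U)$ (see \cite[Sec.~3.2]{BKW}) and therefore spanned by the $\sigma(L)$ with $L\subset U$, $\dim L=k$. An element of $\sS^1(U)$ is {\em positive} if it equals $\sum_j\sigma(b_j)$ for some basis $(b_j)$ of $U$.

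The following two theorems will be used.

\begin{theorem}[Timorin \cite{Tim98}]\label{ThmT}
Let $\Omega=\omega_1\wedge\dots\wedge\omega_r$ with positive $\omega_i\in\sS^1(U)$. The multiplication by $\Omega$, from $\Lambda^{p,q}(U)$ to $\Lambda^{p+r,q+r}(U)$, is injective if $p+q+r\le\dim U$ and surjective if $p+q+r\ge\dim U$. For $p=q=k$, the same holds for its restriction $\sS^k(U)\to\sS^{k+r}(U)$.
\end{theorem}

Timorin treats the case $p+q+r=\dim U$, with $e_j'=\D z_j$ and $e_j''={\rm i}\,\D\overline z_j$. The other cases follow by adding positive factors. The last assertion holds since the multiplication commutes with the action of $\mathfrak{sl}_2$.

\begin{theorem}[Bernig, Kotrbat\'y and Wannerer \cite{BKW}]\label{ThmBKW}
Let $g_1,\dots,g_r\in\cG_+$ and $k+r\le n$. The multiplication by $\varphi_{g_1}\cdots\varphi_{g_r}$, from $\Val_k$ to $\Val_{k+r}$, is injective if $2k+r\le n$ and surjective if $2k+r\ge n$.
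\end{theorem}

The statement in \cite{BKW} is that the convolution with $n-2k$ mixed volumes $V(\cdot\,[n-1],M_i)$, where the $M_i$ are of class $C^\infty_+$, maps $\Val_{n-k}$ bijectively onto $\Val_k$. Alesker's Fourier transform takes products to convolutions. It takes $\varphi_{g_i}$ to a positive multiple of $V(\cdot\,[n-1],M_i)$, where $M_i$ is the zonoid with generating density $g_i$, and this zonoid is of class $C^\infty_+$. This gives the case $2k+r=n$, and again the rest follows by adding factors.

Finally, by an {\em $m$-homogeneous form} we mean a $\Lambda$-valued distribution on $\Rn$ which is positively homogeneous of degree $m$ and smooth outside $o$. For $m>-n$, this is the same as a smooth function on $\Rn\setminus\{o\}$ of that degree. The Fourier transform $\widehat A(x)=\int A(u)e^{-{\rm i}\langle x,u\rangle}\,\D u$, applied to the coefficients, maps the $m$-homogeneous forms bijectively onto the $(-n-m)$-homogeneous forms \cite[Sec.~7.1]{Hor}.

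Suppose that $A_1,A_2$ are homogeneous forms of degrees $m_1,m_2>-n$ with $m_1+m_2<-n$. Then $(A_1*A_2)(u)=\int A_1(w)\wedge A_2(u-w)\,\D w$ converges absolutely for $u\ne o$ and is an $(m_1+m_2+n)$-homogeneous form, and
\begin{equation}\label{2.6}
\widehat{A_1*A_2}=\widehat A_1\wedge\widehat A_2 .
\end{equation}
To see this, convolve with a Schwartz function whose transform vanishes near $o$ and use Fubini's theorem. This proves (\ref{2.6}) outside $o$, which suffices since both sides are homogeneous of a degree greater than $-n$.

\section{The Crofton Operators as Convolutions}\label{sec3}

We first describe curvature measures by double forms.

\begin{lemma}\label{LemRep}
Let $0\le k\le n-1$, and let $A:\Rn\setminus\{o\}\to\sS^k$ be smooth and homogeneous of degree $k-n$. There is a unique $\Phi\in\Curv_k$ such that, for polytopes $P$,
\begin{equation}\label{3.1}
\Phi(P,\beta)=\sum_{F\in\F_k(P)}\gamma(L(F),N(P,F))\,\Ha^k(F\cap\beta),
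\end{equation}
where $\gamma(L,N):=\int_{N\cap\Sn}\langle A(u),\sigma(L)\rangle\,\D u$. Every $\Phi\in\Curv_k$ is obtained in this way. The form
$$W_\Phi(u):=\sigma(u)\wedge A(u)$$
depends only on $\Phi$, and $\Phi\mapsto W_\Phi$ is a bijection from $\Curv_k$ onto the space of $(k+2-n)$-homogeneous forms $W$ with values in $\sS^{k+1}$ and $u'\wedge W=u''\wedge W=0$.
\end{lemma}

We say that $A$ {\em represents} $\Phi$.

\begin{proof}
Let $\Phi$ be given by (\ref{2.1}). Let $u\in\Sn$, and let $b_1,\dots,b_{n-1}$ be an orthonormal basis of $u^\perp$, oriented like the boundary of the unit ball at $u$. For $L={\rm lin}\{b_1,\dots,b_k\}$, put
$$f(u,L):=\psi_u\big((b_1,o),\dots,(b_k,o),(o,b_{k+1}),\dots,(o,b_{n-1})\big).$$
The normal cycle of $P$ is the union of the sets $F\times(N(P,F)\cap\Sn)$, and $\psi$ vanishes on such a set unless $\dim F=k$. This gives (\ref{3.1}), with $f(u,L)$ in place of $\langle A(u),\sigma(L)\rangle$. Thus $\Phi$ determines $f$, and by weak continuity $f$ determines $\Phi$.

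With $\xi=b_1\wedge\dots\wedge b_k$ and the Hodge operator of $u^\perp$, we have $f(u,L)=\psi_u(\xi,*\xi)$. As $\psi$ varies, $(\xi,\zeta)\mapsto\psi_u(\xi,*\zeta)$ runs through all smooth families of bilinear forms on the $k$-vectors of $u^\perp$. Since the $\sigma(L)$ span $\sS^k(u^\perp)$, the functions $f$ are therefore precisely those of the form $\langle A_0(u),\sigma(L)\rangle$ with a smooth $A_0(u)\in\sS^k(u^\perp)$, and $A_0$ is unique.

For a given $A$, the corresponding $A_0(u)$ is the orthogonal projection of $A(u)$ to $\Lambda(u^\perp)$, and $\sigma(u)\wedge A(u)=\sigma(u)\wedge A_0(u)$. The multiplication by $\sigma(u)$ maps $\Lambda(u^\perp)$ bijectively onto the set of elements annihilated by $u'$ and $u''$, and it commutes with $R'$. This proves the last assertion.
\end{proof}

If $K$ is of class $C^\infty_+$, with principal radii of curvature $r_i$ and principal directions $b_i$ at the normal vector $u$, then $\Nor K$ is parametrized by $u$ and has the tangent vectors $(r_ib_i,b_i)$. The definition of $f$ yields
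\begin{equation}\label{3.2}
[\Phi](K)=\frac1{k!}\int_{\Sn}\Big\langle A(u),\Big(\sum_ir_i\,\sigma(b_i)\Big)^{k}\Big\rangle\,\D u .
\end{equation}

With $g\in\cG$ we associate the $(1-n)$-homogeneous form
$$G(w):=\|w\|^{-n-1}g(-w/\|w\|)\,\sigma(w).$$

\begin{lemma}\label{LemConv}
The operator $C_g$ maps $\Curv_k$ into $\Curv_{k+1}$, for $0\le k\le n-1$. Let $A$ represent $\Phi$. If $1\le k\le n-2$, then $G*A$ represents $C_g\Phi$. If $k=0$, then $W_{C_g\Phi}=u'\wedge(G*B)$, where $B(u):=u''A(u)$.
\end{lemma}

\begin{proof}
First we note that $C_g\Phi$ is weakly continuous. For bodies in a ball of radius $\rho$ about $o$, we can restrict (\ref{2.3}) to $|t|\le\rho$. If $K_i\to K$ and $t\ne-h(K,-v)$, then $K_i\cap H^-_{v,t}$ converges to $K\cap H^-_{v,t}$, or both are eventually empty. So dominated convergence applies to the first term. The integral of the second term over $t$ is $\int_\beta(\rho-\langle x,v\rangle)\,\Phi(K,\D x)$, which is weakly continuous as well. It suffices, therefore, to consider a polytope $P$.

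Suppose that $H_{v,t}$ contains no vertex of $P$. The $k$-faces of $P\cap H^-_{v,t}$ which lie in $k$-faces of $P$ contribute $\Phi(P,\beta\cap H^-_{v,t})$. The other $k$-faces are the nonempty sets $F\cap H_{v,t}$ with $F\in\F_{k+1}(P)$. Write $L=L(F)$ and $N=N(P,F)$. Then $F\cap H_{v,t}$ has direction space $L_v:=L\cap v^\perp$ and normal cone $N+\R_+v$. Moreover,
$$\int_\R\Ha^k(F\cap H_{v,t}\cap\beta)\,\D t=\|\pi_Lv\|\,\Ha^{k+1}(F\cap\beta).$$
We obtain
\begin{equation}\label{3.3}
(C_g\Phi)(P,\beta)=\sum_{F\in\F_{k+1}(P)}\Ha^{k+1}(F\cap\beta)\int_{\Sn}c_F(v)g(v)\,\D v
\end{equation}
with the continuous function $c_F(v):=\|\pi_Lv\|\,\gamma(L_v,N+\R_+v)$, which is zero for $v\perp L$. For $k=n-1$, this is a constant multiple of $\Ha^n(P\cap\beta)$.

Let $k\le n-2$. If $f$ is homogeneous of degree $k-n$, then
$$\int_{(N+\R_+v)\cap\Sn}f(w)\,\D w=\|\pi_Lv\|\int_{N\cap\Sn}\int_0^\infty f(u+sv)\,\D s\,\D u .$$
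Indeed, both sides are equal to the integral of $f$ over the part of $N+\R_+v$ where $1\le\|w\|\le e$. For the right side, substitute $w=\lambda(u+sv)$, which has Jacobian $\|\pi_Lv\|\lambda^{n-k-1}$, and integrate over $\lambda$ first. Since $\|\pi_Lv\|^2\langle A,\sigma(L_v)\rangle=\langle\sigma(v)\wedge A,\sigma(L)\rangle$, the substitution $w=-sv$ now gives
\begin{equation}\label{3.4}
\int_{\Sn}c_F(v)g(v)\,\D v=\int_{N\cap\Sn}\int_{\Rn}\langle G(w)\wedge A(u-w),\sigma(L)\rangle\,\D w\,\D u .
\end{equation}
For $k\ge1$ the integral converges absolutely, and the assertion follows.

Let $k=0$. Since $u$ is a unit vector orthogonal to $L$ and $w''\wedge G(w)=0$, the integrand in (\ref{3.4}) is equal to
$$\langle\sigma(u)\wedge G(w)\wedge A(u-w),\sigma(u)\wedge\sigma(L)\rangle=\langle u'\wedge G(w)\wedge B(u-w),\sigma(u)\wedge\sigma(L)\rangle .$$
It is absolutely integrable, because $B$ is $(1-n)$-homogeneous and $n\ge3$. The form $u'\wedge(G*B)=\int\sigma(u)\wedge G(w)\wedge A(u-w)\,\D w$ has the properties required in Lemma \ref{LemRep} for degree one. By (\ref{3.3}) and (\ref{3.4}), its curvature measure is $C_g\Phi$.
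\end{proof}

\begin{lemma}\label{LemProd}
We have $C_g\Phi=\varphi_g\cdot\Phi$ for $g\in\cG$ and $\Phi\in\Curv_k$, $k\le n-1$.
\end{lemma}

\begin{proof}
Let $P,M$ be polytopes of dimension $n$. For almost all $x$, the $k$-faces of $P\cap(M+x)$ are the nonempty sets $F\cap(F'+x)$ with faces $F$ of $P$ and $F'$ of $M$ satisfying $\dim F+\dim F'=n+k$. The normal cone of such a face is $N(P,F)+N(M,F')$. Hence $\int\Phi(P\cap(\lambda M+x),\beta)\,\D x$ is a polynomial in $\lambda>0$ of degree at most $n$. The coefficient of $\lambda^{n-1}$ comes from the facets $F'$, and it is given by (\ref{3.3}) with $S_{n-1}(M,\D v)$ in place of $g(v)\,\D v$. By weak continuity, this remains true for $M$ of class $C^\infty_+$.

If $g$ is the density of $S_{n-1}(M,\cdot)$, then the coefficient of $\lambda^{n-1}$ in $\varphi^{\lambda M}$ is $\varphi_g$. So (\ref{2.2}) gives the assertion for this $g$. By the solution of the smooth Minkowski problem, such densities span $\cG$.
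\end{proof}

\section{The Main Theorems}\label{sec4}

Our main result is the following local counterpart of Theorem \ref{ThmBKW}.

\begin{theorem}\label{ThmHL}
Let $k\ge0$, $r\ge1$ and $k+r\le n$. For $g_1,\dots,g_r\in\cG_+$, let
$$C=C_{g_1}\cdots C_{g_r}:\Curv_k\to\Curv_{k+r}.$$
$\rm(a)$ $C$ is injective if and only if $2k+r\le n-2$.\\[1mm]
$\rm(b)$ $C$ is surjective if and only if $2k+r\ge n$.\\[1mm]
$\rm(c)$ Let $2k+r=n-1$. Then $\Psi\in\Curv_{k+r}$ lies in the image of $C$ if and only if $[\Psi]\in\varphi_{g_1}\cdots\varphi_{g_r}\Val_k$. The kernel and the cokernel of $C$ are both isomorphic to $\Val_{k+r}/\varphi_{g_1}\cdots\varphi_{g_r}\Val_k$.
\end{theorem}

The isomorphisms in (c) are explicit, see (\ref{7.1}).

For $\Phi\in\Curv_k$ with $k\le n-1$, we call
$$Z_\Phi:=-\widehat{W_\Phi}$$
the {\em Fourier transform} of $\Phi$. To describe its properties, let $\iota_j',\iota_j''$ be the contractions of $\Lambda$ with $e_j',e_j''$. On forms in the variable $x$ we define
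$$d'=\sum_je_j'\wedge\partial_j,\qquad d''=\sum_je_j''\wedge\partial_j,\qquad\iota'=\sum_jx_j\iota_j',\qquad\iota''=\sum_jx_j\iota_j'',$$
and we put $D:=d'd''$ and $I:=\iota''\iota'$. A form $a$ is {\em closed} if $d'a=d''a=0$ in the sense of distributions on $\Rn$. It is {\em tangential} if $\iota'a=\iota''a=0$; outside $o$, this means that $a(x)\in\Lambda(x^\perp)$. For $0\le k\le n-1$, let
\begin{align*}
\cZ^k&:=\{\mbox{closed $(-k-2)$-homogeneous forms with values in }\sS^{k+1}\},\\
\cA^k&:=\{\mbox{tangential $(-k)$-homogeneous forms with values in }\sS^k\},\\
\cV^k&:=\{a\in\cA^k: a\mbox{ is closed}\}.
\end{align*}
An element of $\cA^k$ is just a smooth section of the vector bundle over $\Sn$ with fibres $\sS^k(x^\perp)$. Thus $\cA=\bigoplus_k\cA^k$ is a commutative algebra under the pointwise exterior product. We put $\cV=\bigoplus_k\cV^k$.

\begin{theorem}\label{ThmF}
Let $0\le k\le n-1$.\\[1mm]
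$\rm(a)$ The mapping $\Phi\mapsto Z_\Phi$ is a bijection from $\Curv_k$ onto $\cZ^k$. If $k\le n-2$, then $\Phi$ is determined by the restriction of $Z_\Phi$ to $\Rn\setminus\{o\}$.\\[1mm]
$\rm(b)$ The form $T_\varphi:=IZ_\Phi$ depends only on $\varphi=[\Phi]$, and $\varphi\mapsto T_\varphi$ is a bijection from $\Val_k$ onto $\cV^k$.\\[1mm]
$\rm(c)$ If $\varphi\in\Val_j$, $\Phi\in\Curv_k$ and $j+k\le n-1$, then
$$Z_{\varphi\cdot\Phi}=T_\varphi\wedge Z_\Phi\qquad\mbox{and}\qquad T_{\varphi\cdot[\Phi]}=T_\varphi\wedge T_{[\Phi]}\qquad\mbox{on }\Rn\setminus\{o\}.$$
\end{theorem}

Put $T_\varphi=0$ for $\varphi\in\Val_n$. Then $\cA$ and $\cA/\cV$ are modules over $\Val$, where $\varphi$ acts as the multiplication by $T_\varphi$. For $a\in\cA^k$, let $\Psi_a\in\Curv_k$ be the curvature measure with Fourier transform $Da$.

\begin{theorem}\label{ThmM}
The mapping
$$\Val\oplus\,(\cA/\cV)\to\Curv,\qquad(\varphi,a+\cV)\mapsto\varphi\cdot\Phi_0+\Psi_a,$$
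is an isomorphism of graded $\Val$-modules. The second summand corresponds to the curvature measures of total mass zero. The module $\Curv$ is generated by $\Curv_0$.
\end{theorem}

\section{An Exact Sequence}\label{sec5}

On $m$-homogeneous forms with values in $\Lambda^{p,q}$, the definitions and Euler's relation give
\begin{align}
d'\iota'+\iota'd'&=m+p,& d''\iota''+\iota''d''&=m+q,\label{5.1}\\
d'\iota''+\iota''d'&=R',& d''\iota'+\iota'd''&=R'',\label{5.2}\\
\iota'R'-R'\iota'&=\iota'',& R'd''-d''R'&=d'.\label{5.3}
\end{align}
Further, $R'$ commutes with $d'$ and $\iota''$. Hence $D$ and $I$ commute with $R'$, so that they preserve the property of having values in $\bigoplus_k\sS^k$. By (\ref{5.3}), a form with values in $\sS^k$ is closed as soon as it is annihilated by $d''$.

Let $a$ be a $(-k)$-homogeneous form with values in $\sS^k$, and put $b:=a+d'\iota'a$. We claim that
\begin{equation}\label{5.4}
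\iota'Da=-d''b,\qquad IDa=DIa .
\end{equation}
In fact, (\ref{5.1}) gives $\iota'Da=-d''a-d'\iota'd''a$, and $\iota'd''a=-d''\iota'a$ by (\ref{5.2}). This is the first identity. Next, (\ref{5.2}) and (\ref{5.3}) give
$$\iota''b=\iota''a+R'\iota'a-d'Ia=-d'Ia .$$
Therefore $IDa=-\iota''d''b=d''\iota''b=DIa$, by (\ref{5.1}).

\begin{lemma}\label{LemExact}
For $0\le k\le n-1$, the sequence
$$0\longrightarrow\cV^k\longrightarrow\cA^k\stackrel{D}{\longrightarrow}\cZ^k\stackrel{I}{\longrightarrow}\cV^k\longrightarrow0$$
is exact.
\end{lemma}

\begin{proof}
Clearly, $D$ maps $\cA^k$ into $\cZ^k$. For $Z\in\cZ^k$, the form $Y:=\iota'Z$ is $(-k-1)$-homogeneous with values in $\Lambda^{k,k+1}$. From (\ref{5.1}) and (\ref{5.2}) we get
\begin{equation}\label{5.5}
d'Y=-Z,\qquad d''Y=0,
\end{equation}
and then $d''IZ=d''\iota''Y=0$. Thus $IZ\in\cV^k$.

For $a\in\cA^k$, relation (\ref{5.4}) reads $\iota'Da=-d''a$ and $IDa=0$. So the kernel of $D$ is $\cV^k$, and $D\cA^k$ lies in the kernel of $I$.

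Let $T\in\cV^k$, and put $Z:=-D(\log\|x\|\,T)$. This distribution is homogeneous, because $DT=0$, and hence $Z\in\cZ^k$. Outside $o$ we have $Z=-(D\log\|x\|)\wedge T$. Since $ID\log\|x\|=-1$ and $T$ is tangential, $IZ=T$. Thus $I$ is surjective.

It remains to consider $Z\in\cZ^k$ with $IZ=0$. Then $Y=\iota'Z$ is tangential. In view of (\ref{5.5}), it is enough to find $a\in\cA^k$ with $d''a=-Y$. If $k=0$, then $Y$ is an ordinary closed $1$-form on the simply connected set $\Rn\setminus\{o\}$. Its potential is constant on rays, since $\iota''Y=0$, and this provides $a$.

Let $k\ge1$. The inverse Fourier transform of $-Z$ is a form $W$ as in Lemma \ref{LemRep}. We write it as $\sigma(u)\wedge A$, where $A$ has values in $\sS^k$ and is homogeneous of degree $k-n>-n$. Then $Z=D\widehat A$. By (\ref{5.4}), there is a $(-k)$-homogeneous form $b$ with values in $\Lambda^{k,k}$ and $d''b=-Y$. We correct it in two steps.

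By (\ref{5.1}), $d''\iota''b=\iota''Y=0$. Therefore
$$b_1:=b-d''(\log\|x\|\,\iota''b)=b-\|x\|^{-2}x''\wedge\iota''b$$
is $(-k)$-homogeneous and satisfies $\iota''b_1=0$ and $d''b_1=-Y$. The form $\iota'b_1$ is tangential, with values in $\Lambda^{k-1,k}$. By (\ref{2.5}) there is a tangential $(1-k)$-homogeneous form $c$, with values in $\Lambda^{k,k-1}$, such that $R''c=-\iota'b_1$. Put $a:=b_1+d''c$. Then $d''a=-Y$, and (\ref{5.1}) and (\ref{5.2}) yield, in turn,
$$\iota''a=\iota''d''c=0,\qquad\iota'a=\iota'b_1+R''c=0,\qquad R''a=d''\iota'a+\iota'd''a=-\iota'Y=0 .$$
Hence $a\in\cA^k$. Since $k<n$, the two derivatives added to $b$ are the same in the classical and in the distributional sense.
\end{proof}

\section{Proofs of Theorems \ref{ThmF} and \ref{ThmM}}\label{sec6}

The Fourier transform takes the multiplications by $u'$ and $u''$ to ${\rm i}\,d'$ and ${\rm i}\,d''$. Thus the bijectivity in Theorem \ref{ThmF}(a) is a restatement of Lemma \ref{LemRep}. Also,
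\begin{equation}\label{6.1}
Z_\Phi=D\widehat A\quad\mbox{if $k\ge1$ and $A$ represents $\Phi$.}
\end{equation}
If $Z_\Phi$ is supported at $o$, then $W_\Phi$ is a polynomial which is homogeneous of degree $k+2-n$. For $k<n-2$ it is zero. For $k=n-2$ it is a constant element of $\Lambda^{n-1,n-1}$ which is annihilated by every $u'$, and so it is zero again. This proves (a). Part (b) follows from Lemma \ref{LemExact} and the next lemma.

\begin{lemma}\label{LemTotal}
Let $\Phi\in\Curv_k$, $k\le n-1$. Then $[\Phi]=0$ if and only if $IZ_\Phi=0$. Moreover, $IZ_{\Phi_0}=1$.
\end{lemma}

\begin{proof}
Let $A$ represent $\Phi$, and let $D^*=\sum_{i,j}\iota_j''\iota_i'\partial_i\partial_j$ be the formal adjoint of $D$. The Fourier transform takes $D^*$ to $-I$.

If $k=0$, then $[\Phi]$ is the constant $c=\int_{\Sn}A(u)\,\D u$. By Euler's relation and the divergence theorem,
$$D^*W_\Phi=\sum_{i,j}\partial_i\partial_j(u_iu_jA)=\sum_i\partial_i(u_iA)=c\,\delta_o .$$
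Hence $IZ_\Phi=c$.

Let $k\ge1$. If $h$ is the support function of a body $K$ of class $C^\infty_+$, then (\ref{3.2}) says that $k!\,[\Phi](K)=\int_{\Sn}\langle A,(Dh)^k\rangle\,\D u$. A partial derivative of a smooth function which is homogeneous of degree $1-n$ has integral zero over $\Sn$. We may therefore integrate by parts. For each smooth $1$-homogeneous function $\eta$ we obtain
$$\int_{\Sn}\langle A,D\eta\wedge(Dh)^{k-1}\rangle\,\D u=\int_{\Sn}\eta\,\langle D^*A,(Dh)^{k-1}\rangle\,\D u .$$
Up to a positive factor, the left side is the derivative of $[\Phi]$ at $h$ in the direction $\eta$, and for $\eta=h$ it is $k!\,[\Phi](K)$. Hence $[\Phi]=0$ if and only if $\langle D^*A,(Dh)^{k-1}\rangle=0$ on $\Sn$ for all such $h$.

Now $Dh(u)$ can be any positive element of $\sS^1(u^\perp)$, and the $(k-1)$st powers of these span $\sS^{k-1}(u^\perp)$. The condition is thus equivalent to $\sigma(u)\wedge D^*A=0$ outside $o$. This form is homogeneous of degree $k-n>-n$, so it then vanishes on $\Rn$. By (\ref{5.4}) and (\ref{6.1}), its Fourier transform is $DI\widehat A=ID\widehat A=IZ_\Phi$.
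\end{proof}

For $g\in\cG$, let $\omega_g:=\widehat G$. This form is $(-1)$-homogeneous, and it is closed since $w'\wedge G=w''\wedge G=0$. For a test function $f$,
\begin{equation}\label{6.2}
\int_{\Rn}f(w)G(w)\,\D w=\int_{\Sn}\int_0^\infty f(-sv)\,\D s\;\sigma(v)g(v)\,\D v .
\end{equation}
Hence the distribution $\sum_j\iota_j'\partial_jG$ takes on $f$ the value $-f(o)\int_{\Sn}v''g(v)\,\D v=0$. It follows that $\iota'\omega_g=0$, and similarly $\iota''\omega_g=0$. Thus $\omega_g\in\cV^1$.

Lemma \ref{LemConv}, (\ref{2.6}) and the closedness of $\omega_g$ give
\begin{equation}\label{6.3}
Z_{C_g\Phi}=\omega_g\wedge Z_\Phi\quad\mbox{on }\Rn\setminus\{o\},\qquad 0\le k\le n-2 .
\end{equation}
Indeed, for $k\ge1$ the left side is $D(\omega_g\wedge\widehat A)$. For $k=0$ it is $-{\rm i}\,d'(\omega_g\wedge\widehat B)$, while $Z_\Phi=-{\rm i}\,d'\widehat B$. We apply $I$ to (\ref{6.3}) and use Lemma \ref{LemProd}. This yields $T_{\varphi_g\cdot[\Phi]}=\omega_g\wedge T_{[\Phi]}$, and $\Phi=\Phi_0$ shows that $T_{\varphi_g}=\omega_g$. So Theorem \ref{ThmF}(c) holds for $j=1$. The general case follows from (B).

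We turn to Theorem \ref{ThmM}. By Lemmas \ref{LemExact} and \ref{LemTotal}, $a+\cV\mapsto\Psi_a$ is a bijection from $\cA/\cV$ onto the curvature measures of total mass zero. Since $[\varphi\cdot\Phi_0]=\varphi$, the mapping in the theorem is bijective. By (B) and Lemma \ref{LemProd}, it is a homomorphism of modules once we know that
\begin{equation}\label{6.4}
C_g\Psi_a=\Psi_{\omega_g\wedge a}\qquad\mbox{for }a\in\cA^k .
\end{equation}
For $1\le k\le n-2$, the inverse Fourier transform $A$ of $a$ represents $\Psi_a$. Then $G*A$ represents $C_g\Psi_a$, and (\ref{6.4}) follows from (\ref{2.6}) and (\ref{6.1}). For $k=0$, the Fourier transforms of the two sides agree outside $o$, by (\ref{6.3}), and Theorem \ref{ThmF}(a) applies. For $k=n-1$ both sides vanish, the left one being an element of $\Curv_n$ with total mass zero.

For even $g$, formula (\ref{6.2}) shows that $G$ is a mixture of Lebesgue measures on lines $\R v$. The Fourier transform of such a measure is $2\pi$ times the Lebesgue measure on $v^\perp$. Therefore
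\begin{equation}\label{6.5}
\omega_g(x)=\pi\int_{\Sn\cap x^\perp}\sigma(v)g(v)\,\D v\qquad\mbox{for }x\in\Sn .
\end{equation}
For $g\in\cG_+$ this is a positive element of $\sS^1(x^\perp)$, and these elements span $\sS^1(x^\perp)$. By compactness, there are finitely many products $\Omega_l$ of $k$ such forms which span $\sS^k(x^\perp)$ for every $x$. Each $a\in\cA^k$ can then be written as $\sum_l\Omega_l\,a_l$ with $a_l\in\cA^0$. By (\ref{6.4}), $\Psi_a$ lies in the submodule generated by $\Curv_0$. This completes the proof of Theorem \ref{ThmM}.

\section{Proof of Theorem \ref{ThmHL}}\label{sec7}

Put $\omega_i=\omega_{g_i}$, $\Omega=\omega_1\wedge\dots\wedge\omega_r$ and $m=k+r$. By (\ref{6.5}), Theorem \ref{ThmT} applies to $\Omega(x)$ for each $x\ne o$, with $U=x^\perp$ of dimension $n-1$. A surjective homomorphism of smooth vector bundles has a smooth right inverse. Hence, for $m\le n-1$, the multiplication by $\Omega$ from $\cA^k$ to $\cA^m$ is injective if $2k+r\le n-1$ and surjective if $2k+r\ge n-1$.

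\vspace{3mm}

\noindent{\bf Step 1:} $C$ is injective if $2k+r\le n-2$.

Let $C\Phi=0$ and $Z=Z_\Phi$. We argue on $\Rn\setminus\{o\}$. By (\ref{6.3}), $\Omega\wedge Z=0$. Since $\Omega$ is tangential, this gives $\Omega\wedge IZ=0$ and hence $IZ=0$. Then $Y=\iota'Z$ is tangential, has values in $\Lambda^{k,k+1}$ and satisfies $\Omega\wedge Y=0$. As $2k+1+r\le n-1$, Theorem \ref{ThmT} yields $Y=0$. Now (\ref{5.5}) shows that $Z=0$ outside $o$, and $\Phi=0$ by Theorem \ref{ThmF}(a).

\vspace{3mm}

\noindent{\bf Step 2:} $C$ is surjective if $2k+r\ge n$, and (c) holds.

Let $2k+r\ge n-1$. Every element of $\Curv_m$ with total mass zero lies in the image of $C$. For $m\le n-1$, this follows from $\Omega\wedge\cA^k=\cA^m$, Theorem \ref{ThmM} and (\ref{6.4}). For $m=n$ it is trivial. Since $[C\Phi]=\varphi_{g_1}\cdots\varphi_{g_r}\cdot[\Phi]$, the image and the cokernel of $C$ are as stated in (c). If $2k+r\ge n$, the cokernel is zero, by Theorem \ref{ThmBKW}.

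Let $2k+r=n-1$, so that the multiplication by $\Omega$ is a bijection from $\cA^k$ onto $\cA^m$. If $C\Phi=0$, then $\Omega\wedge T_{[\Phi]}=0$. Hence $[\Phi]=0$, and $\Phi=\Psi_a$ with $a\in\cA^k$. By (\ref{6.4}), $C\Psi_a=0$ holds if and only if $\Omega\wedge a\in\cV^m$. Thus we have the isomorphism
\begin{equation}\label{7.1}
\ker C\to\cV^m/(\Omega\wedge\cV^k),\qquad\Psi_a\mapsto\Omega\wedge a+\Omega\wedge\cV^k .
\end{equation}
By Theorem \ref{ThmF}, the space on the right is the quotient in (c).

\vspace{3mm}

It remains to show that the ranges in (a) and (b) cannot be enlarged, for any choice of the densities.

\begin{lemma}\label{LemSharp}
If $g\in\cG_+$ and $1\le j\le n/2$, then $\omega_g\wedge\cV^{j-1}\ne\cV^j$.
\end{lemma}

\begin{proof}
Fix $x_0\in\Sn$ and a basis $b_1,\dots,b_{n-1}$ of $x_0^\perp$ such that $\omega_g(x_0)=\sigma_1+\dots+\sigma_{n-1}$, where $\sigma_l:=\sigma(b_l)$. The $\sigma_l$ commute, and $\sigma_l^2=0$. For $2i\le n-1$, put
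\begin{equation}\label{7.2}
\Theta_i:=(\sigma_1-\sigma_2)\wedge(\sigma_3-\sigma_4)\wedge\dots\wedge(\sigma_{2i-1}-\sigma_{2i}).
\end{equation}
Then $(\sigma_1+\dots+\sigma_{2i})\wedge\Theta_i=0$ and $\Theta_i^2=(-2)^i\sigma_1\wedge\dots\wedge\sigma_{2i}$.

Write $y=b_{n-1}$. Choose smooth $1$-homogeneous functions $h_0,\dots,h_{j-1}$ which near $x_0$ are given by
$$h_0(x)=\frac{\langle y,x\rangle^3}{6\langle x_0,x\rangle^2},\qquad h_l(x)=\frac{\langle b_{2l-1},x\rangle^2-\langle b_{2l},x\rangle^2}{2\langle x_0,x\rangle}\quad(l\ge1).$$
Each $Dh_l$ belongs to $\cV^1$, so $T:=Dh_0\wedge\dots\wedge Dh_{j-1}\in\cV^j$. We have $T(x_0)=0$, and the derivative of $T$ at $x_0$ in the direction $w$ is $\langle y,w\rangle\,\sigma(y)\wedge\Theta_{j-1}$.

Suppose that $T=\omega_g\wedge a$ with $a\in\cV^{j-1}$. The multiplication by $\omega_g(x_0)$ is injective on $\Lambda^{j-1,j-1}(x_0^\perp)$, because $2j-1\le n-1$. Hence $a(x_0)=0$, and so the first derivatives of the tangential form $a$ at $x_0$ lie in $\Lambda(x_0^\perp)$. By the same injectivity, $\partial_wa(x_0)=\langle y,w\rangle\,c$, where
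$$\omega_g(x_0)\wedge c=\sigma(y)\wedge\Theta_{j-1}.$$
Since $a$ is closed, $y'\wedge c=y''\wedge c=0$. Thus $c=\sigma(y)\wedge c_0$ with $c_0\in\Lambda({\rm lin}\{b_1,\dots,b_{n-2}\})$, where $c_0=0$ if $j=1$. As $2j-2\le n-2$, it follows that
$$(\sigma_1+\dots+\sigma_{n-2})\wedge c_0=\Theta_{j-1}.$$
We multiply this by $\Theta_{j-1}\wedge\sigma_{2j-1}\wedge\dots\wedge\sigma_{n-2}$. The left side becomes zero and the right side does not, a contradiction.
\end{proof}

\noindent{\bf Step 3:} $C$ is not surjective if $2k+r\le n-1$.

Otherwise, Theorem \ref{ThmF} gives $\Omega\wedge\cV^k=\cV^m$. By Theorem \ref{ThmBKW}, the multiplication by $\omega_2\wedge\dots\wedge\omega_r$ is injective on $\cV^{k+1}$, since $2(k+1)+r-1\le n$. Hence $\omega_1\wedge\cV^k=\cV^{k+1}$. As $k+1\le n/2$, this contradicts Lemma \ref{LemSharp}.

\vspace{3mm}

\noindent{\bf Step 4:} $C$ is not injective if $2k+r\ge n-1$.

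If $2k\le n-2$, then already the product of $n-1-2k$ of the factors has a nonzero kernel, by (c) and Step 3. If $k=n-1$, the assertion is clear, since $\dim\Curv_n=1$.

Let $n-1\le2k\le2n-4$. We show that a single operator $C_g$ with $g\in\cG_+$ is not injective. The multiplication by $\omega_g(x)$ maps $\sS^k(x^\perp)$ onto $\sS^{k+1}(x^\perp)$, so its kernels form a smooth vector bundle. With the notation (\ref{7.2}) and $i=n-1-k$, the fibre at $x_0$ contains the nonzero element $\Theta_i\wedge\sigma_{2i+1}\wedge\dots\wedge\sigma_{n-1}$. Choose $a\in\cA^k$ with $\omega_g\wedge a=0$ and $a(x_0)\ne0$. By (\ref{6.4}), $C_g\Psi_{\eta a}=0$ for all $\eta\in\cA^0$. If all $\Psi_{\eta a}$ were zero, all forms $\eta a$ would be closed. Then $w'\wedge a(x_0)=0$ for all $w\in x_0^\perp$, which is impossible since $k<n-1$.

This completes the proof of Theorem \ref{ThmHL}.

\section{Consequences for Local Tensor Valuations}\label{sec8}

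We use the notation of \cite{HS17}. The generalized local Minkowski tensors $\phi_m^{0,s,j}$ with $j\in\{0,1\}$, and for $n=3$ the tensor measures $\widetilde\phi^{0,s,0}$, are given by smooth, translation invariant forms on the normal cycle (\cite[Sec.~4]{HS14}, \cite[Sec.~3]{HS17}). If we evaluate them at the sets $\beta\times\Sn$, their coordinates belong to $\Curv_m$ and $\Curv_1$, respectively.

Let $1\le r\le n-1$. By (\ref{2.4}), the operator $C$ is the integral over sections with respect to a translation invariant measure $\mu$ on the $(n-r)$-flats. This measure is induced by the intersections of $r$ hyperplanes with directional densities $g_1,\dots,g_r\in\cG_+$.

\begin{proposition}
Let $(n+r)/2\le m\le n-1$ and $j\in\{0,1\}$. There is a tensor-valued smooth curvature measure $\Phi$ of degree $m-r$ such that
$$\phi_m^{l,s,j}(K,\beta\times\Sn)=\frac1{l!}\int\int_\beta x^l\,\Phi(K\cap E,\D x)\,\mu(\D E)$$
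for all convex bodies $K$, all Borel sets $\beta$ and all $l\ge0$.
\end{proposition}

\begin{proof}
For $l=0$, apply Theorem \ref{ThmHL}(b) with $k=m-r$ to each coordinate. The general case follows by integrating $x^l/l!$ with respect to the two sides.
\end{proof}

The functional $\Phi$ does not depend on the flat $E$, although the flats need not be isotropic. The case $l\ge1$ is obtained because the formula for $l=0$ holds for measures, and not only for their total masses.

Finally, we locate the measures which distinguish ${\rm SO}(3)$ from ${\rm O}(3)$. Let $C_1$ be the isotropic Crofton operator, belonging to $g=1$.

\begin{proposition}
Let $n=3$ and $\Psi(K,\beta)=\widetilde\phi^{0,s,0}(K,\beta\times{\mathbb S}^2)$. Then $C_1\Psi=0$, and $\Psi$ is not of the form $C_1\Phi$ with a tensor-valued smooth curvature measure $\Phi$ of degree zero.
\end{proposition}

\begin{proof}
By \cite[Sec.~2]{HS17}, $\Psi\ne0$ and $\Psi(\vartheta K,\vartheta\beta)=(\det\vartheta)\,\vartheta\Psi(K,\beta)$ for $\vartheta\in{\rm O}(3)$. This rule passes to $C_1\Psi$. It would also pass to $\Phi$, which is unique by Theorem \ref{ThmHL}(a). So it suffices to show that a curvature measure of degree $0$ or $2$, with values in the symmetric tensors, vanishes if it obeys the rule.

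In these degrees, the function $f(u,L)$ in the proof of Lemma \ref{LemRep} depends only on $u$, and $f(\vartheta u)=(\det\vartheta)\,\vartheta f(u)$. The symmetric tensor $f(u)$ is invariant under the rotations about $u$, hence it is a polynomial in $u$ and the metric tensor. It is then also invariant under the reflections fixing $u$, and so $f(u)=-f(u)$.
\end{proof}

\end{document}
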